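\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\renewcommand\d{\,\mathrm d}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Per}{\mathscr P}
\newcommand{\bM}{\mathbf M}
\newcommand{\bE}{\mathbf E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\let\kp\kappa
\begin{document}
\title{$L$-values for arbitrary conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

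\begin{abstract}
For an elliptic curve $E$ of conductor $32$ and $k=2,3,4$, formulas of Zudilin and Moerman express $L(E,k)/\pi^{k-1}$ as a $k$-fold integral of a rational function divided by the square root of a cubic. We prove that such a formula exists for every elliptic curve over $\Q$ and every $k\ge2$, and we give it in closed form for conductor $32$. For a cusp form $f$ of any level and any weight $w\ge2$, and every $k\ge w$, we write $L(f,k)/\pi^{k-w+1}$ as an explicit $k$-fold integral of an algebraic function. Under the period conjecture, the number of variables for elliptic curves is the least possible.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Call a complex number a \emph{period of dimension at most $d$} if its real and imaginary parts are absolutely convergent integrals of semialgebraic functions over $\R^d$. Semialgebraic sets and functions are always taken to be defined over $\Q$. These numbers form a $\overline\Q$-vector space $\Per_d$, and the union of the $\Per_d$ is the ring $\Per$ of Kontsevich and Zagier \cite{KZ01}. We have $\Per_d\Per_e\subset\Per_{d+e}$, $\pi\in\Per_1$ and $\zeta(k)\in\Per_k$.

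Write $q=e^{2\pi i\tau}$ and $e(z)=e^{2\pi iz}$. For a modular form $f$ vanishing at $0$ and $i\infty$, put
\begin{equation}\label{mellin}
L(f,s)=\frac{(2\pi)^s}{\Gamma(s)}\int_0^\infty f(it)\,t^{s-1}\d t.
\end{equation}
If $f$ is a cusp form of weight $w\ge2$ with algebraic coefficients and $k\ge w$ is an integer, then $L(f,k)\in\Per[1/\pi]$ by the work of Beilinson \cite{Be86} and Deninger--Scholl \cite{DS91}. The problem is to exhibit the integral and to make it as simple as possible.

For the curve $E$ of conductor $32$, the method of Rogers and Zudilin \cite{RZ12} led to $k$-fold integrals for $L(E,k)/\pi^{k-1}$ when $k=2,3$ (Zudilin \cite{Zu13}) and $k=4$ (Moerman \cite[Theorem~1]{Mo20}). Moerman also treated general $k$, following the computation of Rogers \cite{Ro13} for the discriminant form. His formulas are double integrals of products of complete elliptic integrals, and have $2k-2$ variables when written out. In arbitrary level, Brunault \cite{Br17} and Wang \cite{Wa20} used the method to compute Beilinson's regulator integrals. Brunault and Zudilin \cite{BZ23} related values at $k=3$ in weight $2$ to triple iterated integrals on modular curves, and suggested that length $k$ suffices in general. Formulas involving only functions on a general elliptic curve $E$ were obtained from polylogarithmic complexes by Goncharov \cite{Go96} for $k=3$ and by Goncharov and Rudenko \cite{GR18} for $k=4$.

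We begin with a closed formula for conductor $32$ and all $k$. Define polynomials $P_k\in\Z[y]$ by
\begin{equation}\label{Psi}
\begin{gathered}
\Psi(s)=\sum_{k\ge1}P_k(y)\frac{s^{k-1}}{(k-1)!},\\
\Psi''=(1+y^2)\Psi-2y\Psi^3,\qquad \Psi(0)=1,\qquad \Psi'(0)=1-y.
\end{gathered}
\end{equation}
Thus $P_2=1-y$, $P_3=(1-y)^2$, $P_4=(1-y)(1-6y+y^2)$ and $P_5=(1-y)^2(1-18y+y^2)$. Next put $\kp^2=1-y^2$ and $W(x)=(1-x^2)(1-\kp^2x^2)$. Starting from $S_0(z)=z$, define
\begin{equation}\label{Sn}
S_n(z)=\frac{S_{n-1}(z_+)+S_{n-1}(z_-)}{2\sqrt{W(x_n)}},\qquad
z_\pm=\frac{z\sqrt{W(x_n)}\pm x_n\sqrt{W(z)}}{1-\kp^2x_n^2z^2}.
\end{equation}
The square roots cancel, and $R_n=S_n(1)$ lies in $\Q(y,x_1,\dots,x_n)$. For example,
$$
R_1=\frac1{1-\kp^2x_1^2},\qquad R_2=\frac1{1-\kp^2(x_1^2+x_2^2-x_1^2x_2^2)}.
$$
All integrals in the following statements converge absolutely.

\begin{theorem}\label{th1}
If $E$ has conductor $32$, then for every integer $k\ge2$,
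$$
L(E,k)=\frac{\pi^{k-1}}{4^k(k-1)!}\idotsint\limits_{[0,1]^k}
\frac{P_k(y)\,R_{k-1}(y,x_1,\dots,x_{k-1})}{\sqrt{y-y^3}}\d y\d x_1\dotsb\d x_{k-1}.
$$
\end{theorem}

For $k=3$ this is Zudilin's integral. For $k=4$ the constant $\pi^3/1536$ and the factor depending only on $y$ are those of Moerman's formula. The only irrational part of the integrand is the square root that defines the curve. Our main result is that this shape is not special to conductor $32$ or to complex multiplication.

\begin{theorem}\label{th2}
Let $E\colon Y^2=g(X)$ be an elliptic curve, where $g\in\Q[X]$ is a monic cubic, and let $k\ge2$ be an integer. Let $I$ be the unbounded component of $\{X\in\R:(-1)^{k-1}g(X)>0\}$. There is a rational function $R\in\Q(X,x_1,\dots,x_{k-1})$ such that
$$
L(E,k)=\pi^{k-1}\idotsint\limits_{I\times[0,1]^{k-1}}
\frac{R(X,x_1,\dots,x_{k-1})}{\sqrt{|g(X)|}}\d X\d x_1\dotsb\d x_{k-1}.
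$$
\end{theorem}

The proof starts from Beilinson's theorem and does not give $R$ in closed form. If algebraic integrands are allowed, we obtain explicit formulas, and we obtain them in every weight $w\ge2$.

\begin{theorem}\label{th3}
Let $f$ be a cusp form of weight $w\ge2$ on a congruence subgroup, with algebraic coefficients. For every integer $k\ge w$ there is a function $F$, algebraic over $\Q(\kp,x_1,\dots,x_{k-1})$ and analytic in the open cube, such that
$$
L(f,k)=\pi^{k-w+1}\idotsint\limits_{[0,1]^k}F\d\kp\d x_1\dotsb\d x_{k-1}.
$$
\end{theorem}

The integrand is written down in Theorem~\ref{th5} below. Its only input is a finite identity between $q$-series, which is the same for all $k$. One more variable removes the irrationalities altogether.

\begin{corollary}\label{cor}
In Theorem~\textup{\ref{th3}}, the real and imaginary parts of $L(f,k)/\pi^{k-w}$ are integrals over $[0,1]^{k+1}$ of rational functions with rational coefficients.
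\end{corollary}

A lower bound for the number of variables is a transcendence statement, and we prove it only conditionally. By the \emph{period conjecture} we mean that the evaluation map on formal periods of Nori motives over $\overline\Q$ is injective \cite[Chapter~13]{HM17}.

\begin{theorem}\label{th4}
Assume the period conjecture. For every elliptic curve $E$ over $\Q$ and every $k\ge2$, the number $L(E,k)$ is transcendental over the field generated by $\Per_{k-1}$. In particular, $\pi^jL(E,k)\notin\Per_{k-1}$ for all $j\in\Z$.
\end{theorem}

Theorems~\ref{th1} and~\ref{th3} use the Rogers--Zudilin change of variable, which produces an Eichler integral of an Eisenstein series. We write this Eichler integral as a convolution on an elliptic curve, in the spirit of the elliptic polylogarithm \cite{BL94}. Each integration then costs one variable instead of two. The use of Jacobi elliptic functions to generate the polynomials $P_k$ is taken from \cite{Mo20}.

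Throughout, $K$ and $K'$ are the complete elliptic integrals of modulus $\kp\in(0,1)$, and $y=\sqrt{1-\kp^2}$. Jacobi elliptic functions have modulus $\kp$ unless another is shown. We use their standard properties \cite[Chapter~22]{WW27}, and the formulas
\begin{equation}\label{dK}
\frac{\d}{\d\kp}\frac{K'}K=-\frac{\pi}{2\kp y^2K^2},\qquad
\frac{\d}{\d y}\frac K{K'}=-\frac{\pi}{2y\kp^2K'^2}.
\end{equation}

\section{Eisenstein series and their products}

For $\ell\ge1$ and $a,b\in\Q\setminus\Z$, put
$$
G^\ell_{a,b}(\tau)=\sum_{\substack{m\in a+\Z,\ n\in b+\Z\\ mn>0}}\sgn(m)\,m^{\ell-1}q^{mn}.
$$
Up to scaling, these are the series $G^{(\ell)}$ of \cite[\S\,3]{Br17}. They are modular forms of weight $\ell$ on congruence subgroups, with algebraic coefficients at every cusp. In weight one,
\begin{equation}\label{sym}
G^1_{a,b}=G^1_{b,a}=-G^1_{-a,-b}.
\end{equation}
Given $w\ge2$ and a positive integer $D$, we consider the forms
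\begin{equation}\label{h}
h_{a,b,c,d}(\tau)=(\tau/i)^{1-w}\,G^{w-1}_{a,b}(-D/\tau)\,G^1_{c,d}(D\tau),
\qquad a,b,c,d\in\Q\setminus\Z.
\end{equation}

Raum and Xia \cite[Theorem~I]{RX20} proved that every modular form of weight $w\ge2$ on a congruence subgroup is an Eisenstein series plus a linear combination of products of Eisenstein series of weights $1$ and $w-1$, of some level. We need products of the special kind \eqref{h}, since no constant terms may occur. This can be arranged at the cost of two Euler factors.

\begin{lemma}\label{lem1}
Let $f$ be a newform of weight $w\ge2$ on $\Gamma_1(N)$, with $L(f,s)=\prod_pL_p(p^{-s})^{-1}$. There are primes $p\ne p'$, an integer $D\ge1$ and a $\overline\Q$-linear combination $f^\flat$ of the forms \eqref{h} such that
\begin{equation}\label{flat}
L(f^\flat,s)=C(s)L(f,s),\qquad C(s)=L_p(p^{-s})\,\overline{L}_{p'}(p'^{\,s-w}),
\end{equation}
and $C(k)\ne0$ for all integers $k\ge w$. Here the bar conjugates the coefficients.
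\end{lemma}

\begin{proof}
We use the standard representation theory of $\GL_2$, as in \cite[Chapters~3 and~4]{Bu97}.

\medskip\noindent
(a) \textsl{Adelic forms}.
Let $\bM_\ell$ be the space of adelic holomorphic modular forms of weight $\ell$ and all levels. It is a smooth representation of $\GL_2(\mathbb A_{\mathrm{fin}})$, and multiplication of forms is equivariant. An element of $\bM_\ell$ amounts to a locally constant family of classical forms, its \emph{components} at $\diag(u,1)$ for $u\in\widehat\Z^\times$. Let $\bE_\ell$ be the Eisenstein subspace. The theorem of Raum and Xia, applied to each component, gives
\begin{equation}\label{RX}
\bM_w=\bE_w+\bE_1\bE_{w-1}.
\end{equation}
Let $\Pi=\bigotimes\Pi_p$ be the irreducible direct summand of $\bM_w$ generated by $f$.

For a group $U$ acting on a space $V$, let $V(U)$ be the span of the vectors $uv-v$. Let $U_p$ and $\overline U_p$ be the upper and lower unipotent subgroups of $\SL_2(\Q_p)$. A vector lies in $V(U_p)$ exactly when its average over some compact subgroup $p^{-j}\Z_p$ of $U_p$ vanishes. For a subrepresentation $V$ of $\bM_\ell$, this says:
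\begin{equation}\label{gap}
\text{for some $j$, no component has a term $q^\nu$ with $\operatorname{ord}_p\nu\ge j$.}
\end{equation}
The case $\nu=0$ is included.

\medskip\noindent
(b) \textsl{Choice of the primes}.
Taking constant terms embeds $\bE_\ell$ in a direct sum of principal series. The ratio of their inducing characters is $|\cdot|^{\ell-1}$ times a character of finite order. For $\ell\ne2$ their local factors are irreducible and infinite-dimensional, so $\bE_\ell(\SL_2(\Q_p))=\bE_\ell$ for every $p$. For $\ell=2$, the average of a form over $\SL_2(\widehat\Z)$ has components of level one and therefore vanishes. Hence $\bE_2$ is the sum over all $p$ of the spaces $\bE_2(\SL_2(\Q_p))$.

By \eqref{RX}, we can thus choose $p'$ so that $\bE_1\cdot\bE_{w-1}(\SL_2(\Q_{p'}))$ has nonzero projection to $\Pi$. If $w\ne3$, any prime will do, and we take $p'\nmid N$. Choose any $p\nmid Np'$.

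The inverse roots of $L_p$ have absolute value $p^{(w-1)/2}<p^k$. The nonzero inverse roots of $L_{p'}$ have absolute value $p'^{(w-1)/2}$, or possibly $p'^{\,w/2-1}$ if $p'\mid N$. By our choice these exceed $1$. Therefore $C(k)\ne0$ for $k\ge w$.

\medskip\noindent
(c) \textsl{The span of the products}.
Put $\mathbf V=\bE_1(U_p)\cdot\bE_{w-1}(\overline U_{p'})$. It is stable under the group $\mathbf B$ of elements that are upper triangular at $p$ and lower triangular at $p'$. The conjugates of $U_p$ generate $\SL_2(\Q_p)$, so the translates of $\mathbf V$ under $\SL_2(\Q_p)\times\SL_2(\Q_{p'})$ span $\bE_1\cdot\bE_{w-1}(\SL_2(\Q_{p'}))$. Thus $\mathbf V$ has nonzero projection to $\Pi$. By strong multiplicity one, this projection is given at each level by a polynomial in Hecke operators away from $pp'$. Hence $\mathbf V\cap\Pi\ne0$.

The Kirillov model shows that $\Pi_p$ has no nonzero $U_p$-fixed vector, and that $\Pi_p(U_p)$ is irreducible under the upper triangular group. The corresponding statements hold at $p'$. Applying a suitable $(u-1)(\bar u-1)$, with $u\in U_p$ and $\bar u\in\overline U_{p'}$, we find a nonzero element of $\mathbf V$ in
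$$
\Pi(U_p)\cap\Pi(\overline U_{p'})=\Pi_p(U_p)\otimes\Pi_{p'}(\overline U_{p'})\otimes\bigotimes_{l\ne p,p'}\Pi_l.
$$
This space is irreducible under $\mathbf B$, so it is contained in $\mathbf V$.

Equation \eqref{flat} defines $f^\flat$ as a linear combination of forms $f(t\tau)$ with $t\in\Q_{>0}$. Translates of the new vector by the matrices $\diag(t,1)^{-1}$ give an element of $\Pi$ all of whose components equal $f^\flat$. All exponents in the expansion of $f^\flat$ have the same $p$-adic valuation. By the functional equation of $L(f,s)$, all exponents of $\tau^{-w}f^\flat(-1/\tau)$ have the same $p'$-adic valuation. By \eqref{gap}, our element lies in $\Pi(U_p)\cap\Pi(\overline U_{p'})\subset\mathbf V$. Its component at $u=1$ gives a finite sum
$$
f^\flat(\tau)=\sum(\tau/i)^{1-w}G'(-1/\tau)\,G(\tau),
$$
where the $G$ and $G'$ are Eisenstein series of weights $1$ and $w-1$ satisfying \eqref{gap} at $p$ and $p'$ respectively.

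\medskip\noindent
(d) \textsl{Return to $q$-series}.
Let $M$ be a common level of these series. An Eisenstein series of weight $\ell$ on $\Gamma(M)$ without constant term has the form
$$
\sum_{m,n\in\Z,\ mn>0}\epsilon(m,n)\sgn(m)\,m^{\ell-1}q^{mn/M}
$$
with $\epsilon$ periodic modulo $M$. By \eqref{gap} we may replace $\epsilon(m,n)$ by $0$ whenever $(pp')^j\mid mn$, for a large $j$. With $M'=M(pp')^j$, the new function is periodic modulo $M'$ and vanishes if $M'\mid m$ or $M'\mid n$. The series is then a combination of the $G^\ell_{a,b}(D\tau)$ with $D=M'^2/M$ and $a,b\notin\Z$. So $f^\flat$ is a complex linear combination of the forms \eqref{h}. All Fourier coefficients involved are algebraic, so the combination can be taken over $\overline\Q$.
\end{proof}

Fix $k\ge w$ and put $r=k-w+1$. Define
$$
H_{a,d}(\tau)=\sum_{\substack{m\in a+\Z,\ n\in d+\Z\\ mn>0}}\sgn(m)\frac{m^{w-2}}{n^r}\,q^{mn},
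$$
\begin{align*}
\cI_{a,b,c,d}&=\int_0^\infty G^{w-1}_{a,b}(it)\,G^1_{c,d}(iD^2/t)\frac{\d t}{t^{r+1}},\\
\cJ_{a,b,c,d}&=\int_0^\infty H_{a,d}(iu)\,G^{r+1}_{b,c}(iD^2/u)\frac{\d u}{u^{r+1}}.
\end{align*}
The next lemma is a form of the Rogers--Zudilin identity; compare \cite{Br17}.

\begin{lemma}\label{lem2}
We have
$$
2\,\cI_{a,b,c,d}=\cJ_{a,b,c,d}+\cJ_{a,b,d,c}+(-1)^r\bigl(\cJ_{a,-b,c,-d}+\cJ_{a,-b,d,-c}\bigr).
$$
\end{lemma}

\begin{proof}
On the imaginary axis, the sum of the absolute values of the terms of each series decays exponentially at $i\infty$ and grows at most polynomially at $0$. So we may integrate term by term. The quantity $\cI_{a,b,c,d}+(-1)^r\cI_{a,-b,c,-d}$ equals
$$
\sum_{mnm'n'>0}\sgn(mm')\sgn(mn)^r\,m^{w-2}\int_0^\infty e^{-2\pi(|mn|t+D^2|m'n'|/t)}\frac{\d t}{t^{r+1}},
$$
where $(m,n,m',n')\in(a,b,c,d)+\Z^4$. Substitute $t=|n'/n|\,u$ in each term. The exponent becomes $-2\pi(|mn'|u+D^2|m'n|/u)$, and
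$$
\sgn(mn)^r\,|n/n'|^r=\sgn(mn')^r\,(n/n')^r.
$$
Splitting the sum according to the sign of $mn'$ gives
$$
\cI_{a,b,c,d}+(-1)^r\cI_{a,-b,c,-d}=\cJ_{a,b,c,d}+(-1)^r\cJ_{a,-b,c,-d}.
$$
Add to this the same identity with $c$ and $d$ exchanged. By \eqref{sym} we have $\cI_{a,b,d,c}=\cI_{a,b,c,d}$ and $\cI_{a,-b,d,-c}=-\cI_{a,-b,c,-d}$.
\end{proof}

\section{The \textit{L}--values for conductor 32}

Here no Euler factor has to be removed. Let $\chi=\bigl(\frac{-4}{\cdot}\bigr)$. As in \cite{Zu13,Mo20}, the newform $f=\eta(4\tau)^2\eta(8\tau)^2$ satisfies
\begin{equation}\label{f32}
f(it)=\frac1{2t}A(it)A\Bigl(\frac i{32t}\Bigr),\qquad
A(\tau)=\frac{\eta(8\tau)^4}{\eta(4\tau)^2}=\sum_{m,n\ge1}\chi(m)^2\chi(n)q^{mn}.
\end{equation}

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
(a) \textsl{The change of variable}.
By symmetry in $m$ and $n$, we also have $A=\sum\chi(m)^{k+1}\chi(n)^kq^{mn}$. Use this expansion, with indices $m_1,n_1$, for $A(it)$. Use the expansion in \eqref{f32}, with indices $m_2,n_2$, for the other factor. Substituting $t=n_2u/n_1$ in each term of \eqref{mellin} gives
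\begin{equation}\label{RZ32}
L(E,k)=\frac{(2\pi)^k}{2(k-1)!}\int_0^\infty G(iu)\,H\Bigl(\frac i{32u}\Bigr)u^{k-2}\d u,
\end{equation}
where
$$
G(\tau)=\sum_{n\ge1}\frac{\chi(n)\,n^{k-1}q^n}{1+(-1)^kq^{2n}},\qquad
H(\tau)=\sum_{n\ge1}\frac{\chi(n)^k}{n^{k-1}}\,\frac{q^n}{1-q^{2n}}.
$$
Put $u=K/(8K')$. Then $y$ runs over $(0,1)$, and by \eqref{dK},
\begin{equation}\label{du}
u^{k-2}\,|\mathrm du|=8^{1-k}\,\frac{\pi K^{k-2}}{2y\kp^2K'^k}\d y.
\end{equation}
We evaluate $G$ and $H$ with the Fourier series
\begin{equation}\label{fourier}
\begin{aligned}
\cd v&=\frac{2\pi}{\kp K}\sum_{n\ge1}\frac{\chi(n)\,Q^{n/2}}{1-Q^n}\cos\frac{n\pi v}{2K},\\
y\sd v&=\frac{2\pi}{\kp K}\sum_{n\ge1}\frac{\chi(n)\,Q^{n/2}}{1+Q^n}\sin\frac{n\pi v}{2K},
\end{aligned}
\qquad Q=e^{-\pi K'/K}.
\end{equation}

\medskip\noindent
(b) \textsl{The factor $H$}.
Induction in \eqref{Sn} shows that $S_n$ is odd in $z$ and unchanged when either square root changes sign. Hence it is rational. Put $x_j=\sn v_j$ with $0<v_j<K$, so that $\mathrm dv_j=\mathrm dx_j/\sqrt{W(x_j)}$. If $z=\sn v$, the addition theorem says that $z_+$ and $z_-$ are the numbers $\sn(v\pm v_n)$. Therefore
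$$
S_n(\sn v)\prod_{j=1}^n\sqrt{W(x_j)}=2^{-n}\sum_{\pm}\sn(v\pm v_1\pm\dots\pm v_n).
$$
In particular $S_n$ has no pole at $z=1$. Take $v=K$ and use $\sn(K+v)=\cd v$. We obtain $\int_{[0,1]^n}|R_n|\d x\le K^n$ and
$$
\int_{[0,1]^n}R_n\d x=2^{-n}\int_{[-K,K]^n}\cd(v_1+\dots+v_n)\d v.
$$
For odd $m>0$ we have $\int_{-K}^Ke^{\pm im\pi v/(2K)}\d v=4K\chi(m)/(\pi m)$. At $\tau=i/(32u)$ we have $q=Q^{1/2}$. So \eqref{fourier} gives
\begin{equation}\label{H32}
H\Bigl(\frac i{32u}\Bigr)=\frac\kp4\Bigl(\frac\pi{2K}\Bigr)^{k-2}\int_{[0,1]^{k-1}}R_{k-1}\d x.
\end{equation}

\medskip\noindent
(c) \textsl{The factor $G$}.
Let $\lambda=2\sqrt y/(1+y)$, with complementary modulus $\lambda'=(1-y)/(1+y)$. By Landen's transformation, the complete integral of modulus $\lambda$ is $(1+y)K'$, and its nome is $e^{-\pi K/(2K')}=e^{-4\pi u}$. Put
$$
\Psi(s)=\cd(i(1+y)s,\lambda)-i\lambda'\sd(i(1+y)s,\lambda).
$$
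With the same argument and modulus, $1/\Psi=\cd+i\lambda'\sd$ and $\Psi'=(1-y)\Psi\nd$. The relation $\nd^2=1+\lambda^2\sd^2$ then gives
$$
\Psi'^2=(1+y^2)\Psi^2-y(\Psi^4+1).
$$
So $\Psi$ is the function \eqref{Psi}. Applying \eqref{fourier} with modulus $\lambda$ and $q=e^{-2\pi u}$, we get
$$
\Psi(s)=\frac{\pi}{K'\sqrt y}\sum_{n\ge1}\chi(n)\Bigl(\frac{q^n}{1-q^{2n}}\cosh\frac{n\pi s}{2K'}+\frac{q^n}{1+q^{2n}}\sinh\frac{n\pi s}{2K'}\Bigr).
$$
Differentiating $k-1$ times at $s=0$ yields
\begin{equation}\label{G32}
G(iu)=\frac{\sqrt y}2\Bigl(\frac{2K'}\pi\Bigr)^kP_k(y).
\end{equation}

The product of \eqref{du}, \eqref{H32} and \eqref{G32} is
$$
\frac{2}{8^k\pi}\,\frac{P_k(y)\d y}{\kp\sqrt y}\int_{[0,1]^{k-1}}R_{k-1}\d x.
$$
Inserting this in \eqref{RZ32} gives the formula. It converges absolutely because $K=O(\log(4/y))$.
\end{proof}

\section{General \textit{L}--values in terms of elliptic functions}

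We return to the notation of Lemma~\ref{lem2}. In this section $u=K'/K$ and $q=e^{-2\pi u}$. For $b,c,d\in\Q\setminus\Z$, put
\begin{gather*}
\gamma_{b,c}(\kp)=\Bigl(\frac\pi{K'}\Bigr)^{r+1}G^{r+1}_{b,c}(iD^2/u),\\
\Phi_d(v)=\frac\pi K\sum_{n\in d+\Z}\frac{e(nv/K)}{1-q^n}\qquad(0<\Im v<K').
\end{gather*}

\begin{lemma}\label{lem3}
The function $\gamma_{b,c}$ is algebraic over $\Q(\kp)$, and $\Phi_d(v)$ is algebraic over $\Q(\kp,\sn v)$.
\end{lemma}

\begin{proof}
We have $2K'/\pi=\bigl(\sum_ne^{\pi in^2\tau}\bigr)^2$ at $\tau=i/u$. So $\gamma_{b,c}$ is a modular function of $\tau$ on a congruence subgroup, with algebraic coefficients. The same holds for $\kp^2$, which gives the first claim.

For the second, take $0<d<1$ and put $\theta(z)=\prod_{j\ge0}(1-q^jz)(1-q^{j+1}/z)$. Kronecker's identity, a special case of Ramanujan's ${}_1\psi_1$ sum, reads
$$
\Phi_d(v)=\frac\pi K\,e(dv/K)\,\frac{\theta(q^de(v/K))}{\theta(q^d)\,\theta(e(v/K))}\prod_{j\ge1}(1-q^j)^2.
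$$
Thus $\Phi_d$ is meromorphic, with $\Phi_d(v+K)=e(d)\Phi_d(v)$ and $\Phi_d(v+iK')=\Phi_d(v)$. Its zeros and poles lie in $\Q K+\Q iK'$, and its residue at $0$ is $i/2$.

If $Md\in\Z$, then $\Phi_d(Mv)$ is a rational function on the curve $Y^2=W(X)$, parametrized by $X=\sn v$. Its divisor is supported on torsion points, and its product with $\mathrm dX/Y$ has a nonzero algebraic residue. It is therefore defined over the algebraic closure of $\Q(\kp)$. Finally, $\sn(v/M)$ is algebraic over $\Q(\kp,\sn v)$.
\end{proof}

We may take $0<a<1$. For $0\le l\le w-2$ put
$$
\alpha_l=\frac{a+l}{w-1}\in(0,1),\qquad
A_l=\sum_{j=0}^l(-1)^j\binom{w-1}j(a+l-j)^{w-2}.
$$
With $x_j=\sn v_j$ and $0<v_j<K$, define
\begin{align*}
F_{a,b,c,d}&=\Bigl(\frac{2i}{e(d)-1}\Bigr)^r\frac{\gamma_{b,c}(\kp)}{\kp(1-\kp^2)\sqrt{W(x_1)\dotsb W(x_{k-1})}}\\
&\quad\times\sum_{l=0}^{w-2}A_l\,\Phi_d(i\alpha_lK'+v_1+\dots+v_{k-1})\prod_{j=1}^{w-2}\Phi_d(i\alpha_lK'-v_j).
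\end{align*}
By Lemma~\ref{lem3} and the addition theorem, this is an algebraic function of $\kp,x_1,\dots,x_{k-1}$. It is analytic in the open cube.

\begin{theorem}\label{th5}
For $k\ge w\ge2$ and $r=k-w+1$, the value $L(h_{a,b,c,d},k)$ equals the absolutely convergent integral
$$
\frac{2^{k-2}(\pi D)^r}{(k-1)!}\int_{[0,1]^k}\Bigl(F_{a,b,c,d}+F_{a,b,d,c}+(-1)^r\bigl(F_{a,-b,c,-d}+F_{a,-b,d,-c}\bigr)\Bigr)\d\kp\d x.
$$
\end{theorem}

\begin{proof}
Replacing $t$ by $D/t$ in \eqref{mellin} gives
$$
L(h_{a,b,c,d},k)=\frac{(2\pi)^kD^r}{(k-1)!}\,\cI_{a,b,c,d}.
$$
By Lemma~\ref{lem2}, it suffices to show that
\begin{equation}\label{JF}
\cJ_{a,b,c,d}=\frac{\pi^{1-w}}2\int_{[0,1]^k}F_{a,b,c,d}\d\kp\d x.
\end{equation}

For either sign of $n$, the sum over $m$ in $H_{a,d}$ is the value at $z=q^n$ of
$$
\Bigl(z\frac{\d}{\d z}\Bigr)^{w-2}\frac{z^a}{1-z}
=\sum_{l=0}^{w-2}\frac{A_lz^{a+l}}{(1-z)^{w-1}}
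=\sum_{l=0}^{w-2}A_l\Bigl(\frac{z^{\alpha_l}}{1-z}\Bigr)^{w-1}.
$$
Put $c_{l,n}=q^{\alpha_ln}/(1-q^n)$. Then $H_{a,d}(iu)=\sum_lA_l\sum_{n\in d+\Z}c_{l,n}^{w-1}n^{-r}$, and
$$
\Phi_d(i\alpha_lK'+v)=\frac\pi K\sum_{n\in d+\Z}c_{l,n}\,e(nv/K)\qquad(v\in\R).
$$
For $n\in d+\Z$ we have
$$
\int_0^Ke(nv/K)\,\Phi_d(i\alpha_lK'-v)\d v=\pi c_{l,n},\qquad
\int_0^Ke(nv/K)\d v=\frac{K(e(d)-1)}{2\pi in}.
$$
Expand the factor of $F_{a,b,c,d}$ that contains $v_1+\dots+v_{k-1}$. Apply the first formula to $v_1,\dots,v_{w-2}$ and the second to the remaining $r$ variables. The result is
$$
\int_{[0,1]^{k-1}}F_{a,b,c,d}\d x=\frac{\pi^{w-1-r}K^{r-1}}{\kp(1-\kp^2)}\,\gamma_{b,c}(\kp)\,H_{a,d}(iu).
$$
By \eqref{dK} and the definition of $\gamma_{b,c}$, the right-hand side times $\mathrm d\kp$ equals
$$
2\pi^{w-1}H_{a,d}(iu)\,G^{r+1}_{b,c}(iD^2/u)\frac{|\mathrm du|}{u^{r+1}}.
$$
This proves \eqref{JF}. For absolute convergence, repeat the last step with $H_{a,d}$ replaced by $\sum_l\bigl(\sum_n|c_{l,n}|\bigr)^{w-1}$. This majorant decays exponentially as $u\to\infty$ and grows at most polynomially as $u\to0$.
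\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th3}}]
The form $f$ is a $\overline\Q$-linear combination of forms $f_0(t\tau)$, with $f_0$ a newform and $t\in\Q_{>0}$. So we may assume that $f$ is a newform. By Lemma~\ref{lem1}, $L(f,k)=L(f^\flat,k)/C(k)$. Now apply Theorem~\ref{th5} to each term of $f^\flat$.
\end{proof}

\section{From algebraic to rational integrands}

The following consequences of resolution of singularities are standard; see \cite{BB03,VS21} and \cite[Chapter~12]{HM17}. We recall the argument in order to keep track of the dimension.

\begin{lemma}\label{lem4}
Let $F$ be an integrable semialgebraic function on $\R^d$.
\begin{enumerate}
\item[(i)] If $\psi$ is semialgebraic and nonzero at almost every point where $F\ne0$, then $F\log|\psi|$ is integrable.
\item[(ii)] We have $\int F=\int\varphi$ for a bounded semialgebraic function $\varphi$ on $\R^d$ with bounded support.
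\item[(iii)] The number $\int F$ is a sum of periods of groups $H^d(V,B)$, where $V$ is a variety of dimension $d$ over $\overline\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a null set, cut $\{F\ne0\}$ into open cells on which $F$ and $\psi$ are analytic. Take the projective closure of the graph of $(F,\psi)$ over a cell. Resolve its singularities so that the boundary of the cell and the divisors of $F\d x$ and $\psi$ lie in a normal crossings divisor $B$.

The closure of the cell is now compact and locally a union of orthants. On these, $F\d x$ and $\psi$ are monomials with integer exponents times units. Integrability forces the exponents of $F\d x$ to be nonnegative, so this form is regular on the closure. This gives (i) and (iii).

For (ii), embed the real locus in an affine space with coordinates $\xi_1,\dots,\xi_N$. Write the form as a combination of the $\mathrm d\xi_{j_1}\wedge\dots\wedge\mathrm d\xi_{j_d}$ with bounded semialgebraic coefficients, and push each term forward by $(\xi_{j_1},\dots,\xi_{j_d})$. The finite fibres of these maps have bounded cardinality.
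\end{proof}

The next lemma shows that $\pi$ times an algebraic function is a single integral of a rational function.

\begin{lemma}\label{lem5}
Let $\varphi$ be a bounded real semialgebraic function on $\R^d$. There are $R\in\Q(x_1,\dots,x_d,t)$ and a constant $C$ such that, for almost all $x$,
$$
\int_0^1R(x,t)\d t=\pi\varphi(x)\quad\text{and}\quad\int_0^1|R(x,t)|\d t\le C.
$$
\end{lemma}

\begin{proof}
The map $t\mapsto(2t-1)/(t-t^2)$ is a bijection from $(0,1)$ to $\R$, so we may integrate over $\R$ instead. After scaling, $|\varphi|\le\frac12$. Then $\varphi=h(\theta_0)$, where $h(\theta)=\theta/(1+\theta^2)$ and $\theta_0$ is a real semialgebraic function.

Outside a null set of $x$, the graph of $\theta_0$ is covered by the disjoint zero sets of finitely many irreducible polynomials $B\in\Q[x,\theta]$, none of them proportional to $1+\theta^2$. On each real zero set, the graph is described by the signs of finitely many nonvanishing polynomials. A rational-valued function of such signs is a $\Q$-linear combination of their products. It therefore suffices to treat
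$$
\varphi(x)=\sum_{\theta\in\R,\ B(x,\theta)=0}h(\theta)\sgn\psi(x,\theta),
$$
with $\psi\in\Q[x,\theta]$ prime to $B$.

Let $\beta(x)$ be the maximum of $2|\psi|(1+|h(\theta)|)/|\Im\theta|$ over the nonreal roots $\theta$ of $B(x,\cdot)$, or $0$ if there are none. It is semialgebraic, so almost everywhere it satisfies a monic equation with coefficients $a_j\in\Q(x)$. Put $\epsilon=\bigl(1+\sum_j(1+a_j^2)\bigr)^{-1}$. Then $\epsilon\beta\le1$ almost everywhere. Define
$$
R(x,t)=\sum_{\theta\in\C,\ B(x,\theta)=0}h(\theta)\,\frac{\epsilon\psi(x,\theta)}{(t-\theta)^2+\epsilon^2\psi(x,\theta)^2}.
$$
This is symmetric in the roots, so it lies in $\Q(x,t)$.

A real root contributes $\pi h(\theta)\sgn\psi$ to the integral and at most $\pi/2$ to the $L^1$ norm. For a nonreal root we have $|\epsilon\psi|\le\frac12|\Im\theta|$. Both poles $\theta\pm i\epsilon\psi$ then lie in the same half-plane, so the integral of that term is $0$. Since $|t-\theta\mp i\epsilon\psi|\ge\frac12|t-\theta|$, its $L^1$ norm is at most $4\pi|h(\theta)\epsilon\psi|/|\Im\theta|\le2\pi$.
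\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor}}]
By Theorem~\ref{th3} and Lemma~\ref{lem4}(ii), the real and imaginary parts of $L(f,k)/\pi^{k-w+1}$ are integrals of bounded semialgebraic functions over $[0,1]^k$. Apply Lemma~\ref{lem5}.
\end{proof}

For Theorem~\ref{th2}, we show that one term of the regulator formula has a rational integrand, and that Lemma~\ref{lem5} absorbs all the others.

\begin{proof}[Proof of Theorem~\textup{\ref{th2}}]
(a) \textsl{The regulator}.
Let $\gamma\subset E(\C)$ be the closure of the preimage of $I$. It is a circle subgroup, on whose homology class complex conjugation acts by $(-1)^{k-1}$. Let $s\colon E(\C)\to E(\C)/\gamma\cong\R/\Z$ be the quotient map. Put $n=2k-2$ and $\square=\mathbb P^1\setminus\{1\}$, and let $\operatorname{pr}\colon\C\to i^{k-1}\R$ be the orthogonal projection. We use two known results.

First, by modularity and Beilinson's theorem \cite{Be86} (see also \cite{DS91,Br18}), there is a class in the higher Chow group $CH^k(E,n)$ whose regulator $\varrho\in H^1(E(\C),i^{k-1}\R)$ satisfies
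\begin{equation}\label{beil}
\int_\gamma\varrho\in\Q^\times(2\pi i)^{k-1}L'(E,2-k)=\Q^\times\, i^{k-1}\pi^{1-k}L(E,k).
\end{equation}
The equality is the functional equation. Represent the class by a normalized cycle $Z\subset E\times\square^n$ defined over $\Q$. It has complex dimension $k-1$.

Second, we use the formula of Kerr, Lewis and M\"uller-Stach \cite{KLM06}, with the perturbed branch cuts of Li \cite{Li18}; see \cite[\S\S\,3--4]{KL20}. For $c_j$ on the unit circle and close to $1$, put
\begin{equation}\label{log}
T_j=\{c_jz_j\in[-\infty,0]\},\qquad
\log z_j=\int_0^\infty\Bigl(\frac1{t+c_j}-\frac1{t+c_jz_j}\Bigr)\d t,
\end{equation}
$$
Z_j=Z\cap T_1\cap\dots\cap T_{j-1},\qquad
\omega_j=\frac{\mathrm dz_{j+1}}{z_{j+1}}\wedge\dots\wedge\frac{\mathrm dz_n}{z_n}.
$$
For $(c_1,\dots,c_n)$ in a nonempty open set, the following holds. The chain $Z_j$ has real dimension at most $n-j+1$. The subset where $m$ given coordinates among $z_j,\dots,z_n$ equal $0$ or $\infty$ has dimension at most $n-j+1-2m$. Up to a nonzero rational factor, which we absorb, $\varrho$ is represented by the image under $\operatorname{pr}$ of the current
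\begin{equation}\label{KLM}
\alpha\longmapsto\sum_{j=1}^n\pm(2\pi i)^{j+1-k}\int_{Z_j}\log z_j\;\omega_j\wedge\alpha.
\end{equation}
By density we choose all $c_j$ in $\Q(i)$.

\medskip\noindent
(b) \textsl{Restriction to circles}.
We check that the integrals in \eqref{KLM} converge absolutely for $\alpha=\mathrm ds$; compare \cite{HKT}. Resolve $Z_j$ as in Lemma~\ref{lem4}, so that each $z_l$ with $l\ge j$ is locally a monomial times a complex-valued unit. Then $\omega_j\wedge\mathrm ds$ has at most simple poles along the walls of the orthants.

Suppose that exactly $m\ge1$ of $z_{j+1},\dots,z_n$ equal $0$ or $\infty$ on a wall. The residue there contains the factor $\mathrm ds\wedge\bigwedge\mathrm dz_l/z_l$, taken over the other $n-j-m$ coordinates. If the wall maps generically into $E\times\square^n$, this factor vanishes, because its degree exceeds the dimension of the image. Otherwise $z_l=1$ on the wall for some $l\ge j$. If $l>j$, the factor vanishes again. If $l=j$, then $z_j-1$ cancels the pole. Thus $\min(1,|z_j-1|)\,\omega_j\wedge\mathrm ds$ is bounded, and the remaining singularities of $\log z_j$ are logarithmic.

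For $\sigma\in\R/\Z$, let $Z_{j,\sigma}$ be the slice of $Z_j$ over $s=\sigma$, and put
\begin{equation}\label{rho}
\rho(\sigma)=\sum_{j=1}^n\pm(2\pi i)^{j+1-k}\int_{Z_{j,\sigma}}\log z_j\;\omega_j.
\end{equation}
Test \eqref{KLM} against the closed forms $\phi(s)\d s$, with $\phi$ smooth and real. Fubini's theorem shows that, for almost all $\sigma$, the slices have dimension at most $n-j$, the integrals \eqref{rho} converge absolutely, and
\begin{equation}\label{slice}
\operatorname{pr}\rho(\sigma)=\int_\gamma\varrho
\end{equation}
for a fixed orientation of $\gamma$.

In local parameters the integrands are \emph{constructible}: their real and imaginary parts are sums of products of globally subanalytic functions and logarithms of such functions. By Cluckers and Miller \cite{CM12}, the parameters for which a constructible function is integrable form the zero set of a constructible function, and on this set the integral agrees with a constructible function. In one variable, such zero sets are finite unions of points and intervals. So the assertions above fail for only finitely many $\sigma$.

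Choose $Q\in E(\overline\Q)$ with $X(Q)\in\Q(i)$ such that they hold for both $\sigma=s(Q)$ and $\sigma=s(-Q)$. The corresponding slices lie over the circles $\gamma\pm Q$ and are semialgebraic.

\medskip\noindent
(c) \textsl{The terms of \eqref{rho}}.
If $j<k-1$, then $\omega_j$ has degree greater than $\dim Z$ and vanishes. If $j\ge k$, write $\log|z_j|$ and $\arg z_j$ as integrals in one variable. The integral over $Z_{j,\sigma}$ then lies in $\Per_{n-j+1}$, so the whole term lies in
$$
\pi^{j+1-k}\Per_{2k-1-j}\subset\pi\Per_{k-1}.
$$

Now let $j=k-1$, and write $z=z_{k-1}$ and $c=c_{k-1}$. Consider the projection $Z\to E\times\square^{k-2}$ given by the first $k-2$ cubical coordinates. Source and target both have dimension $k-1$, and the slice is the full preimage of $(\gamma\pm Q)\times T_1\times\dots\times T_{k-2}$.

The holomorphic form $\omega_{k-1}$ has top degree on $Z$. It vanishes on proper subvarieties, and on real subspaces of dimension $k-1$ that contain a complex line. So we may discard the components with fibres of positive dimension, and on the others we may discard the locus where the projection is not a finite covering. Let $\Theta$ be the trace under this covering, with the multiplicities of $Z$, of
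$$
\Bigl(\frac1{t+c}-\frac1{t+cz}\Bigr)\omega_{k-1}\wedge\mathrm dt.
$$
It is a \emph{rational} $k$-form on $E\times\mathbb A^{k-1}$, defined over $\Q(i)$. By \eqref{log}, the term $j=k-1$ equals, up to a fixed sign,
\begin{equation}\label{trace}
\int_{(\gamma\pm Q)\times T_1\times\dots\times T_{k-2}\times(0,\infty)}\Theta.
\end{equation}

To justify this we need absolute convergence. Put $\delta=\cos(\frac12\arg cz)$. It is semialgebraic, and it is nonzero almost everywhere on the slice, because $\dim Z_{k,\sigma}\le k-2$. Treating the range $|z|/2\le t\le2|z|$ separately, one finds
$$
\int_0^\infty\frac{|z-1|\d t}{|t+c|\,|t+cz|}\le C\min(1,|z-1|)\bigl(1+\bigl|\log|z|\bigr|+|\log\delta|\bigr).
$$
Also $\min(1,|z-1|)\le C|\log z|$. Hence the convergence of \eqref{rho} and Lemma~\ref{lem4}(i) show that \eqref{trace} converges absolutely.

\medskip\noindent
(d) \textsl{Descent to $\Q$}.
Add the pullbacks of $\Theta$ under the translations by $Q$ and $-Q$. The sum is defined over $\Q(i)$. Parametrize each ray $T_j$ by $z_j=-c_j^{-1}x_j/(1-x_j)$, and put $t=x_{k-1}/(1-x_{k-1})$. The sum of the two integrals \eqref{trace} becomes
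$$
\int_{\gamma\times[0,1]^{k-1}}(R'+R''Y)\frac{\mathrm dX}Y\d x_1\dotsb\d x_{k-1},\qquad R',R''\in\Q(i)(X,x_1,\dots,x_{k-1}).
$$
The circle $\gamma$ covers $I$ twice, in opposite directions and with opposite values of $Y$. So $R''$ cancels, and $R'/\sqrt{|g|}$ is integrable. Add the identities \eqref{slice} for $\sigma=s(\pm Q)$ and use \eqref{beil}. We obtain
$$
\frac{L(E,k)}{\pi^{k-1}}=\int_{I\times[0,1]^{k-1}}\frac{R_0\d X\d x}{\sqrt{|g(X)|}}+\pi\varpi,
$$
where $R_0\in\Q(X,x_1,\dots,x_{k-1})$ and $\varpi\in\Per_{k-1}$ is real.

By Lemma~\ref{lem4}(ii) and an affine change of variables, $\varpi$ is the integral of a bounded semialgebraic function $\varphi$ with bounded support in $I\times[0,1]^{k-2}$. Apply Lemma~\ref{lem5} to $\varphi\sqrt{|g|}$, with $t=x_{k-1}$, and add the resulting rational function to $R_0$. The new integral converges absolutely, since $\int_I\mathrm dX/\sqrt{|g|}$ is finite.
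\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th4}}]
The cycle $Z$ defines an extension of motives over $\Q$,
$$
0\to H^1(E)\to M\to\Q(-k)\to0,
$$
as a subquotient of the cohomology of $(E\times\square^n)\setminus Z$ relative to the faces. Its Hodge realization gives the regulator \cite{DS91,KLM06}. By \eqref{beil}, it does not split over $\overline\Q$.

Let $\omega\in F^kM_{\mathrm{dR}}$ lift the generator of $\Q(-k)$. Lift $\gamma$ to a class $\tilde\gamma\in M_{\mathrm B}^\vee$ on which complex conjugation acts by $(-1)^{k-1}$. The period $\langle\tilde\gamma,\omega\rangle$ lies in $i^{k-1}\R$, so it equals its image under $\operatorname{pr}$. It is therefore a nonzero rational multiple of $i^{k-1}\pi^{1-k}L(E,k)$.

Take finitely many elements of $\Per_{k-1}$, including $\pi$. By Lemma~\ref{lem4}(iii), they are periods of a motive $M'$ with weights in $[0,2k-2]$. Let $\mathfrak g$ be the Lie algebra of the motivic Galois group of $M\oplus M'$ over $\overline\Q$. Grade it by a cocharacter that splits the weight filtration.

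Since $M$ does not split, the part of $\mathfrak g$ of degree $1-2k$ has nonzero image in $\operatorname{Hom}(\Q(-k),H^1(E))$. This image is stable under the group, and the motive $H^1(E)(k)$ is simple, so the image is the whole space. Choose $\xi\in\mathfrak g$ of degree $1-2k$ with $\xi\tilde\gamma\ne0$. Then $\langle\xi\tilde\gamma,\omega\rangle\in\Q^\times(2\pi i)^k$, while $\xi$ acts as zero on $M'$ for reasons of weight.

Under the period conjecture, $\xi$ acts as a $\overline\Q$-linear derivation of the field generated by the periods of $M\oplus M'$. It kills the chosen elements but not $L(E,k)$. Hence $L(E,k)$ is not algebraic over them.
\end{proof}

\begin{remark}
Cusp forms of weight one are not covered by Theorem~\ref{th3}, because they are not sums of products of two Eisenstein series of positive integral weight.
\end{remark}

\end{document}
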